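\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fI}{\mathfrak I}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Clar}{\mathrm{Cl}^{\mathrm{ar}}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Reg}{\mathrm{Reg}}
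\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ul}{\underline}

\title{Equivariant Moore complexes and the real abelian main conjecture of Gras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a real cyclic number field. In the 1970s, Gras conjectured that two finite Galois modules have components of the same order at each $p$-adic character. One consists of the ideal classes of $K$ with trivial norm to every proper subfield. The other consists of the units of $K$ modulo cyclotomic units and units of proper subfields. This is known when $p\nmid[K:\Q]$. We prove it for every $K$ and every $p$, including $p=2$.

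The result is a case of a class number formula with values in ideals of $\Z[\zeta_m]$, which we also prove for cyclic extensions of function fields and for cyclic CM extensions of totally real fields. Following an idea of Elmanto and Zhang, we replace M\"obius inversion over subfields by the cellular complexes of an equivariant Moore spectrum. Units appear in its cohomology and ideal classes in its homology. The two complexes have the same Euler characteristic, and this reduces the conjecture to known cases of the equivariant Tamagawa number conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One of the oldest theorems on cyclotomic fields is Kummer's formula: for a prime $\ell$, the class number of $\Q(\zeta_\ell)^+$ is the index of the cyclotomic units in the full unit group. Both numbers are orders of Galois modules, so one may ask whether the equality holds one character at a time. If a prime $p$ does not divide the degree of a real abelian field, idempotents split the $p$-parts of both modules into components. Gras conjectured that corresponding components have equal orders. This follows from the Iwasawa Main Conjecture, by work of Greenberg \cite{Greenberg}, Mazur--Wiles \cite{MW} and, for $p=2$, Greither \cite{Greither}.

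When $p$ divides the degree, the idempotents are no longer integral, and one must first decide what a component is. Let $K$ be a real cyclic field of degree $m>1$, with group $G=\langle\sigma\rangle$, class group $\Cl_K$ and unit group $E_K$. Gras \cite{Gras77} proposed to use
\begin{equation}\label{eq:defs}
\Clar_K=\bigcap_{K'\subsetneq K}\ker\left(N_{K/K'}\colon \Cl_K\to\Cl_{K'}\right),\qquad U_K=E_K/E_K^\circ,\quad\text{where } E_K^\circ=\prod_{K'\subsetneq K}E_{K'}.
\end{equation}
Both are modules over $\cO=\Z[G]/(\Phi_m(\sigma))\cong\Z[\zeta_m]$, where $\Phi_m$ is the cyclotomic polynomial. The primes $\fp$ of $\cO$ above $p$ correspond to the faithful irreducible $\Q_p$-characters $\varphi$ of $G$, and Gras's $\varphi$-components are the $\fp$-primary parts. Write $F_K$ for Leopoldt's group of cyclotomic units (see \S\ref{sec:cyc}).

\begin{conjecture}[Real abelian main conjecture, Gras \cite{Gras77,Gras21,Gras23b}]\label{conj:gras}
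For every prime $\fp$ of $\cO$ not dividing $1-\sigma$,
\[
\#(\Clar_K)_\fp=\#(E_K/E_K^\circ F_K)_\fp .
\]
\end{conjecture}

A prime dividing $1-\sigma$ exists only when $m$ is a power of a prime $p$. It is then the only prime above $p$, and Gras obtained the corresponding formula, with an elementary correction factor, from the analytic class number formula. In general, that formula controls only the product over all $\fp\mid p$. For $p\mid m$, the conjecture is recorded as unproved in \cite{Gras21,Gras23b}. It is deduced in \cite{Gras23a,Gras23b} from the hypothesis that the $p$-class group capitulates in a suitable auxiliary field $K(\zeta_\ell)$.

\subsection{What is proved in this paper}
We prove Conjecture \ref{conj:gras}. To see what is at stake, take $m=20$ and $p=5$. There are two primes of $\cO$ above $5$. Accordingly, each composition factor of the $5$-part of either module is a copy of $\Z/5$ on which $\sigma$ acts as $2$ or as $3$. The class number formula says that the two modules have the same total number of such factors. We show that they have the same number of each kind.

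With the right choice of unit, no prime needs to be excluded. Let $f$ be the conductor of $K$. There is a unit $\eta_K\in E_K$ with
\[
\eta_K^2=N_{\Q(\zeta_f)/K}(1-\zeta_f)^{1-\sigma}.
\]
For a finite $\cO$-module $A$, let $\Fitt(A)=\prod_\fp\fp^{\operatorname{length}A_\fp}$ be its Fitting ideal.

\begin{theorem}[Main Theorem]\label{thm:main}
For every real cyclic field $K\neq\Q$, there is an equality of ideals of $\cO$:
\[
\Fitt(\Clar_K)=\Fitt(U_K/\cO\eta_K).
\]
In particular, Conjecture \ref{conj:gras} holds.
\end{theorem}

\begin{corollary}\label{cor:JH}
For every real cyclic field $K$, the $\Z[G]$-modules $\Cl_K$ and $\bigoplus_{\Q\ne K'\subseteq K}U_{K'}/\Z[G]\eta_{K'}$ have the same composition factors, counted with multiplicity.
\end{corollary}

We deduce Theorem \ref{thm:main} from a formula for a cyclic extension $K/k$ of global fields of degree $m>1$. For number fields, let $S_\infty$ be the set of archimedean places of $k$. For function fields, let $S_\infty$ be any finite non-empty set of places of $k$ that split completely in $K$. Units and class groups are those of the rings of $S_\infty$-integers, and $K'$ in \eqref{eq:defs} now runs over fields containing $k$.

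Let $r'$ be the number of real places of $k$ that become complex in $K$. Put $t=1$ if $K/k$ is unramified at all places, archimedean ones included, and $t=0$ otherwise. In \S\ref{sec:lead} we define two objects in $\cO\otimes\R$: an element $\cL$, which collects the leading terms at $s=0$ of the $L$-functions of the faithful characters of $G$, and a lattice $\Reg(U_K)$, spanned by regulators of elements of $U_K$.

\begin{theorem}\label{thm:general}
The formula
\begin{equation}\label{eq:general}
\cL\cdot\cO=\frac{2^{r'}}{(1-\sigma)^{1+t}}\cdot\frac{\Fitt(\Clar_K)}{\Fitt((U_K)_\tors)}\cdot\Reg(U_K)
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item (Abelian fields) $K$ is abelian over $\Q$.
\item (Function fields) $k$ is a global function field.
\item (CM fields) $k$ is totally real and $K$ is a CM field.
\end{enumerate}
For an arbitrary cyclic extension $K/k$, the two sides of \eqref{eq:general} have the same norm.
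\end{theorem}

\begin{remark}[The arithmetic input]
Cases (1), (2) and (3) rest on the corresponding cases of the equivariant Tamagawa number conjecture, stated in Theorem \ref{thm:known}. That conjecture concerns the determinant of a complex built from $S$-units and places. Our contribution is to express this determinant exactly in terms of the groups \eqref{eq:defs}. The comparison, Proposition \ref{prop:index}, is unconditional and inverts no prime.
\end{remark}

\begin{remark}[Capitulation]\label{rem:cap}
The group $U_K$ is defined by maps from the subfields to $K$, while $\Clar_K$ is defined by maps from $K$ to the subfields. For class groups, the maps from subfields can have kernels, made of the classes that capitulate. Corollary \ref{cor:alg} shows that these kernels measure exactly how Theorem \ref{thm:main} fails when $\Clar_K$ is replaced by the kernel of $\Phi_m(\sigma)$ on $\Cl_K$.
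\end{remark}

\subsection{Outline of proof}
Elmanto and Zhang \cite{EZ} observed that the M\"obius inversion formula which extracts the faithful characters of a cyclic group from zeta functions is the Euler characteristic of a cell structure on an equivariant Moore spectrum. They used this to compute norms of $L$-values from equivariant algebraic $K$-groups, without inverting the order of the group. We apply the same idea to units and class groups, in two steps.

\subsubsection{Step I: Two complexes with one Euler characteristic}
For $d\mid m$, let $K_d$ be the subfield with $[K:K_d]=d$. The Moore spectrum has one orbit of cells for each squarefree $d\mid m$. A Mackey functor with values $A_d$ on the fields $K_d$ therefore gives two complexes:
\[
\cdots\to\bigoplus_{\ell<\ell'}A_{\ell\ell'}\to\bigoplus_\ell A_\ell\to A_1
\qquad\text{and}\qquad
A_1\to\bigoplus_\ell A_\ell\to\bigoplus_{\ell<\ell'}A_{\ell\ell'}\to\cdots .
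\]
The first uses restrictions and computes Bredon cohomology. For units, it gives $U_K$. The second uses transfers and computes Bredon homology. For class groups, it gives $\Clar_K$ at the term $A_1$.

For finite modules, we take Euler characteristics by counting composition factors over $\Z[G]$. This separates the primes above $p$. The two complexes have the same terms, so they have the same Euler characteristic. Thus we can compute throughout with the first complex and still obtain $\Clar_K$, without knowing which classes capitulate.

\subsubsection{Step II: Comparison with the Tate complex}
We extend this Euler characteristic to a multiplicative invariant $e(\ul A)$ of finitely generated Mackey functors, and apply it to the Tate complex $P^0\to P^1$ of $K/k$. Each ramified prime $v$ contributes twice: through the ideals above it, $\ul I_v$, and through the places above it, $\nu Y_v$. The two contributions cancel. With the notation of later sections, and suppressing the regulator map, the argument reads:
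\begin{align*}
\delta_T\cL\cdot\cO&=e(\ul P^0)/e(\ul P^1)&&\text{Theorem \ref{thm:known}}\\
&=\delta_T\cdot\frac{e(\ul E)}{e(\ul\Cl)}\cdot\prod_{v\in S_\ram}\frac{e(\ul I_v)}{e(\nu Y_v)}\cdot\frac{e(\nu\Z)}{\prod_{v\in S_\infty}e(\nu Y_v)}&&\text{Proposition \ref{prop:sequences}}\\
&=\delta_T\cdot\frac{e(\ul E)}{e(\ul\Cl)}\cdot\frac{2^{r'}}{1-\sigma}&&\text{Propositions \ref{prop:easy} and \ref{prop:ram}}\\
&=\delta_T\cdot\frac{2^{r'}}{(1-\sigma)^{1+t}}\cdot\frac{\Fitt(\Clar_K)}{\Fitt((U_K)_\tors)}\cdot\Reg(U_K)&&\text{Proposition \ref{prop:class}.}
\end{align*}
When $k=\Q$ and $K$ is real, the regulator of $\eta_K$ is $(1-\sigma)\cL$, and Theorem \ref{thm:main} follows.

\subsection{Related work}
The factorization of real class numbers over rational characters goes back to Leopoldt \cite{Leopoldt}, and its interpretation through $\Clar_K$ is due to Gras \cite{Gras77,Gras21}. For $p\mid m$, Greither \cite{Greither}, Kuz'min \cite{Kuzmin} and Belliard--Nguyen Quang Do \cite{BN} proved class number formulas for characters of the prime-to-$p$ part of the Galois group, with other groups of circular units. Solomon \cite{Solomon} treated odd Dirichlet characters of order divisible by an odd prime $p$, and Theorem \ref{thm:general}(3) is an analogue of his result over totally real fields. For function fields in the semisimple case, see Popescu \cite{Popescu}. Other class number relations in abelian extensions are studied in \cite{EF}.

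Only a weak consequence of the equivariant Tamagawa number conjecture enters our proof, namely Chinburg's strong Stark conjecture \cite{Chinburg}. Tate proved the latter for rational characters \cite[Chapter II]{Tate}, and the last assertion of Theorem \ref{thm:general} is an explicit form of his theorem. Ritter and Weiss \cite{RW97} studied it for abelian fields using Iwasawa theory. Bley and Boltje \cite{BB} used complexes attached to cohomological Mackey functors to obtain relations between class groups.

The two complexes used here are those of the Moore spectrum in \cite[\S5]{EZ}, whose cell structure is credited there to Rezk and Zhang. Proposition \ref{prop:sparse} is a version of the vanishing results of that section. We prove it directly, so no homotopy theory is needed.

\subsection{Further questions}
We do not prove \eqref{eq:general} for every base field. By Proposition \ref{prop:index}, it is equivalent to the strong Stark conjecture for the faithful characters of $G$. Over an imaginary quadratic field, our argument gives its $p$-part wherever the $p$-part of Conjecture \ref{conj:ltc} is known; see \cite{Bley,BH}. We also determine only the composition factors of $\Clar_K$. It would be interesting to describe its elementary divisors in terms of cyclotomic units when $p\mid m$.

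\subsection*{Notation and conventions}
\begin{itemize}
\item $K/k$ is a cyclic extension of global fields of degree $m>1$, with group $G=\langle\sigma\rangle$, and $R=\Z[G]$.
\item For $d\mid m$, $C_d\le G$ is the subgroup of order $d$, $K_d$ is its fixed field, and $\nu_d=\sum_{g\in C_d}g$. The letters $\ell$, $p$, $q$ denote prime numbers, and $\mu$ is the M\"obius function.
\item $\cO=R/(\Phi_m(\sigma))$. We also have
\begin{equation}\label{eq:O}
\cO=R/(\nu_\ell:\ell\mid m).
\end{equation}
Indeed, decomposing $G$ into Sylow subgroups identifies the right side with $\bigotimes_{\ell^a\|m}\Z[\zeta_{\ell^a}]=\Z[\zeta_m]$.
\item $A_\Q=A\otimes\Q$ and $A_\R=A\otimes\R$. For full lattices $A,B$ in a real vector space, $[B:A]$ is the covolume of $A$ divided by that of $B$.
\item A \textbf{real ideal} is a subset $x\mathfrak a\subset\cO_\R$, with $x\in\cO_\R^\times$ and $\mathfrak a$ a non-zero fractional ideal. Real ideals form a group, on which $\Norm(x\mathfrak a)=[\cO:x\mathfrak a]$ is multiplicative.
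\item $S_\ram$ is the set of non-archimedean places of $k$ ramified in $K$, and $S=S_\infty\sqcup S_\ram$. We fix a finite non-empty set $T$ of places outside $S$. For number fields, we require $T$ to contain primes of two different residue characteristics.
\end{itemize}

\section{$L$-functions and cyclotomic units}
We begin with the analytic side of the formulas. General references are \cite{Tate,Gross}.

\subsection{Leading terms and regulators}\label{sec:lead}
For a character $\chi$ of $G$, set
\[
L_S(s,\chi)=\prod_{v\notin S}(1-\chi(\Fr_v)Nv^{-s})^{-1},\qquad L_{S,T}(s,\chi)=L_S(s,\chi)\prod_{v\in T}(1-\chi(\Fr_v)Nv^{1-s}),
\]
where $\Fr_v$ is the arithmetic Frobenius. A star denotes the leading coefficient at $s=0$. A faithful character is ramified at every place of $S_\ram$. So for number fields and faithful $\chi$, the function $L_S(s,\chi)$ is the primitive Artin $L$-function.

The faithful characters of $G$ are the same as the ring homomorphisms $\cO\to\mathbb C$. Define $\cL\in\cO_\R^\times$ and $\theta^*_{S,T}\in\R[G]^\times$ by
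\[
\chi(\cL)=L_S^*(0,\chi^{-1})\quad\text{for faithful }\chi,\qquad \chi(\theta^*_{S,T})=L^*_{S,T}(0,\chi^{-1})\quad\text{for all }\chi.
\]
The image of $\theta_{S,T}^*$ in $\cO_\R$ is $\delta_T\cL$, where $\delta_T=\prod_{v\in T}(1-Nv\cdot\Fr_v^{-1})$.

Let $Y_v$ be the free abelian group on the places of $K$ above $v$. Put $Y_S=\bigoplus_{v\in S}Y_v$, and let $X_S$ be the kernel of the sum map $Y_S\to\Z$. Let $E_S$ be the group of $S$-units of $K$. With normalized absolute values, the Dirichlet map
\[
\lambda_S\colon (E_S)_\R\longrightarrow (X_S)_\R,\qquad u\longmapsto-\sum_w\log|u|_w\cdot w,
\]
is an isomorphism of $\R[G]$-modules.

Let $v_1,\dots,v_r$ be the places of $S_\infty$ that split completely in $K$, and choose places $w_i\mid v_i$. The functor $-\otimes_R\cO_\Q$ is exact. It kills $\Z$, and it kills $Y_v$ unless $v$ splits completely. Hence
\begin{equation}\label{eq:rational}
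E_S\otimes_R\cO_\Q=E_K\otimes_R\cO_\Q=(U_K)_\Q,\qquad X_S\otimes_R\cO_\Q=Y_S\otimes_R\cO_\Q=\bigoplus_{i=1}^r\cO_\Q w_i .
\end{equation}
Thus $\lambda_S$ induces an isomorphism
\begin{equation}\label{eq:lambda}
\lambda\colon (U_K)_\R\longrightarrow\cO_\R^r,\qquad u\longmapsto\Big(-\sum_{g\in G}\log|g^{-1}u|_{w_i}\cdot g\Big)_{1\le i\le r}.
\end{equation}

\begin{definition}
The \textbf{regulator} $\Reg(U_K)$ is the real ideal generated by all $\det(\lambda(u_1),\dots,\lambda(u_r))$ with $u_i\in U_K$. If $r=0$, it is $\cO$.
\end{definition}

\subsection{A M\"obius inversion formula}
Let $E_{S,T}(K_d)$ be the group of $S$-units of $K_d$ that are congruent to $1$ at all primes above $T$. It is torsion-free by our choice of $T$. Let $\Cl_{S,T}(K_d)$ be the ray class group of the $S$-integers of $K_d$ modulo the product of those primes. The $(S,T)$-modified zeta function of $K_d$ is
\[
\zeta_{d}(s)=\prod_{\chi(C_d)=1}L_{S,T}(s,\chi).
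\]
The sum $\sum_{d\mid\#\ker\chi}\mu(d)$ is $1$ for faithful $\chi$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:mobius}
\Norm(\delta_T\cL\cdot\cO)=\prod_{d\mid m}|\zeta_d^*(0)|^{\mu(d)}.
\end{equation}

Send a place $w'$ of $K_d$ to $\nu_dw$, where $w\mid w'$. This identifies the analogue of $X_S$ for $K_d$ with $\nu_dX_S$. It also identifies the Dirichlet map of $K_d$ with the restriction of $\lambda_S$, because $|u|_w$ is $|u|_{w'}$ raised to the local degree for $u\in K_d$. So the analytic class number formula \cite{Gross} takes the form
\begin{equation}\label{eq:cnf}
|\zeta_d^*(0)|=\#\Cl_{S,T}(K_d)\cdot[\nu_dX_S:\lambda_S(E_{S,T}(K_d))].
\end{equation}

\subsection{Leopoldt's cyclotomic units}\label{sec:cyc}
In this subsection, $k=\Q$ and $K\subset\R$. Then $r=1$, and we take $w_1$ to be the given embedding. For a subfield $K'\neq\Q$ of conductor $f'$, put $H'=\Gal(\Q(\zeta_{f'})/K')\subseteq(\Z/f')^\times$ and
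\[
\vartheta_{K'}=\prod_{a\in H'/\{\pm1\}}|1-\zeta_{f'}^a|,\qquad\text{so that}\qquad\vartheta_{K'}^2=N_{\Q(\zeta_{f'})/K'}(1-\zeta_{f'}).
\]
These numbers lie in $\Omega=\Q(\zeta_{4f})$, where $f$ is the conductor of $K$. \textbf{Leopoldt's group} $F_K$ is the intersection of $E_K$ with the group generated by $-1$ and all conjugates of all the $\vartheta_{K'}$. Choose a lift $\tilde\sigma\in\Gal(\Omega/\Q)$ of $\sigma$, and put $\eta_{K'}=\vartheta_{K'}^{1-\tilde\sigma}$.

\begin{lemma}\label{lem:cyc}
With this notation:
\begin{enumerate}
\item $\eta_{K'}$ is a unit of $K'$;
\item $\lambda(\eta_K)=(1-\sigma)\cL$;
\item the image $\overline F_K$ of $F_K$ in $U_K$ satisfies $(1-\sigma)\overline F_K\subseteq\cO\eta_K\subseteq\overline F_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element $\tau\in\Gal(\Omega/K')$ fixes $\vartheta_{K'}^2$, so it multiplies $\vartheta_{K'}$ by a sign. It commutes with $\tilde\sigma$, so it multiplies $\tilde\sigma\vartheta_{K'}$ by the same sign. Hence $\eta_{K'}\in K'$. It is a unit because the quotient of two conjugates of $1-\zeta_{f'}$ is a unit.

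(2) A faithful character $\chi$ is an even primitive Dirichlet character of conductor $f$. The classical formula for its leading term is
\[
L'(0,\chi^{-1})=-\frac12\sum_{a\in(\Z/f)^\times}\chi^{-1}(a)\log|1-\zeta_f^a|=-\frac12\sum_{g\in G}\chi(g)\log|g^{-1}(\vartheta_K^2)|.
\]
The formula in \eqref{eq:lambda} defines an $R$-linear map on all of $K^\times$, and we have just seen that it sends $\vartheta_K^2$ to $2\cL$. Now use $\eta_K^2=(\vartheta_K^2)^{1-\sigma}$.

(3) By (1), $\eta_K\in F_K$. Conversely, write $u\in F_K$ as $\pm\prod_{K'}\vartheta_{K'}^{x_{K'}}$ with $x_{K'}\in\Z[\Gal(\Omega/\Q)]$. Then $u^{1-\sigma}=\prod_{K'}\eta_{K'}^{x_{K'}}$, and the factors with $K'\ne K$ lie in $E_K^\circ$.
\end{proof}

\section{The Tate complex and the equivariant Tamagawa number conjecture}
We return to a general cyclic extension $K/k$ and state the results that we import.

\subsection{Reminders on the Tate complex}
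The following complex goes back to Tate \cite{Tate} and Ritter--Weiss \cite{RW96}. We use the Weil-\'etale version of Burns--Kurihara--Sano \cite[\S\S2--3]{BKS}, which covers all global fields. For number fields, see also \cite[Appendices A and B]{DK}.

\begin{theorem}\label{thm:tate}
The $T$-modified Weil-\'etale cohomology of $\mathbb G_m$ on the $S$-integers of $K$ is represented by a complex $\partial\colon P^0\to P^1$ of finitely generated projective $R$-modules of the same rank $n$. It has the following properties.
\begin{enumerate}
\item $\ker\partial=E_{S,T}(K)$, and there is an exact sequence $0\to\Cl_{S,T}(K)\to\coker\partial\to X_S\to0$.
\item For $d\mid m$, the complex $(P^0)^{C_d}\to(P^1)^{C_d}$ represents the corresponding complex for $K_d/k$. In particular, the torsion submodule of its cokernel is isomorphic to $\Cl_{S,T}(K_d)$.
\end{enumerate}
\end{theorem}
In (2) one may equally use coinvariants, since $\nu_d$ identifies the coinvariants of a projective module with its invariants.

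Choose $\R[G]$-module decompositions $P^0_\R=(\ker\partial)_\R\oplus V^0$ and $P^1_\R=(\operatorname{im}\partial)_\R\oplus V^1$. Then $V^1\cong(X_S)_\R$. Let
\[
\Lambda\colon P^0_\R\longrightarrow P^1_\R
\]
be the isomorphism that is $\partial$ on $V^0$ and $\lambda_S\colon(\ker\partial)_\R\to V^1$ on the kernel. Its determinant does not depend on the choices.

\subsection{Statement of the conjecture and known cases}
We use the formulation of \cite[Conjecture 3.1]{BKS}.

\begin{conjecture}[Equivariant Tamagawa number conjecture at $s=0$]\label{conj:ltc}
\[
(\textstyle\bigwedge^n\Lambda)\big(\bigwedge^n_RP^0\big)=\theta^*_{S,T}\cdot\bigwedge^n_RP^1 .
\]
\end{conjecture}

\begin{theorem}\label{thm:known}
The following cases are known.
\begin{enumerate}
\item (Burns--Greither \cite{BG}, and Flach \cite{Flach} at $2$) Conjecture \ref{conj:ltc} holds if $K$ is abelian over $\Q$.
\item (Burns \cite{Burns}) It holds if $k$ is a global function field.
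\item (Dasgupta--Kakde--Silliman \cite{DKS}) If $k$ is totally real and $K$ is a CM field with complex conjugation $c$, it holds after base change from $R$ to $R/(1+c)$.
\end{enumerate}
\end{theorem}

Define a real ideal $\fI$ by
\begin{equation}\label{eq:I}
(\textstyle\bigwedge^n\Lambda)\big(\bigwedge^n_\cO(P^0\otimes_R\cO)\big)=\fI\cdot\bigwedge^n_\cO(P^1\otimes_R\cO).
\end{equation}

\begin{corollary}\label{cor:known}
In each of the three cases of Theorem \ref{thm:general}, we have $\fI=\delta_T\cL\cdot\cO$.
\end{corollary}
\begin{proof}
Base change Theorem \ref{thm:known} to $\cO$. In case (3), this is possible because $1+c=\nu_2$ vanishes in $\cO$.
\end{proof}

\begin{remark}
The equality $\fI=\delta_T\cL\cdot\cO$ is the component of Conjecture \ref{conj:ltc} over one factor of the maximal order of $\Q[G]$. This is the strong Stark conjecture for the faithful characters of $G$; see \cite{BF}.
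\end{remark}

\section{Mackey functors from global fields}
We now keep track of all the intermediate fields of $K/k$ at once.

\subsection{The definition of Mackey systems}
We need only some of the axioms of a cohomological Mackey functor.

\begin{definition}
A \textbf{Mackey system} $\ul A$ consists of finitely generated $\Z[G/C_d]$-modules $A_d$ for $d\mid m$, together with $R$-linear maps $\res\colon A_{d'}\to A_d$ and $\tr\colon A_d\to A_{d'}$ for $d\mid d'$. Each family of maps is required to be transitive, and
\[
\tr\circ\res=d'/d,\qquad \res\circ\tr=\sum_{g\in C_{d'}/C_d}g .
\]
\end{definition}
Mackey systems form an abelian category, in which exactness is checked for each $d$.

\begin{example}
A finitely generated $R$-module $A$ has a \textbf{fixed point system} $\ul A$, with $A_d=A^{C_d}$. Its restrictions are the inclusions and its transfers are the relative norms. It contains the \textbf{norm system} $\nu A$, with $(\nu A)_d=\nu_dA$. If $A$ is projective, then $\nu A=\ul A$.

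The units, $S$-units and $(S,T)$-units of the fields $K_d$ form fixed point systems $\ul E$, $\ul E_S$ and $\ul E_{S,T}$. Let $\kappa$ be the product of the multiplicative groups of the residue fields of $K$ above $T$. As $T$ is unramified, $\kappa^{C_d}$ is the corresponding group for $K_d$.
\end{example}

\begin{example}
Extension and norm of ideals make the class groups, $S$-class groups and ray class groups of the fields $K_d$ into Mackey systems $\ul\Cl$, $\ul\Cl_S$ and $\ul\Cl_{S,T}$. Likewise, for $v\in S_\ram$, the fractional ideals of $K_d$ supported above $v$ form a system $\ul I_v$. Its value at $d=1$ is $Y_v$.
\end{example}

\subsection{Mackey systems from the Tate complex}
Let $\ul\nabla$ be the cokernel of $\partial\colon\ul P^0\to\ul P^1$, and let $\ul\nabla_\tors$ be its subsystem of torsion elements.

\begin{proposition}\label{prop:sequences}
There are exact sequences of Mackey systems
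\begin{gather}
0\to\ul E_{S,T}\to\ul P^0\to\ul P^1\to\ul\nabla\to0,\label{eq:s1}\\
0\to\ul\nabla_\tors\to\ul\nabla\to\bigoplus_{v\in S}\nu Y_v\to\nu\Z\to0,\label{eq:s2}\\
0\to\ul E_{S,T}\to\ul E_S\to\ul\kappa\to\ul\Cl_{S,T}\to\ul\Cl_S\to0,\label{eq:s3}\\
0\to\ul E\to\ul E_S\to\bigoplus_{v\in S_\ram}\ul I_v\to\ul\Cl\to\ul\Cl_S\to0.\label{eq:s4}
\end{gather}
For each $d$, the $R$-modules $(\nabla_d)_\tors$ and $\Cl_{S,T}(K_d)$ are isomorphic.
\end{proposition}
\begin{proof}
Sequence \eqref{eq:s1} follows from Theorem \ref{thm:tate}(1), because taking invariants is left exact. The last assertion is Theorem \ref{thm:tate}(2). Sequences \eqref{eq:s3} and \eqref{eq:s4} are the usual ones for the fields $K_d$, and their maps commute with extension and norm.

For \eqref{eq:s2}, the surjection $P^1\to X_S$ maps $(P^1)^{C_d}=\nu_dP^1$ onto $\nu_dX_S$. This gives a surjection $\ul\nabla\to\nu X_S$. It is rationally an isomorphism and its target is torsion-free, so its kernel is $\ul\nabla_\tors$. The sum map $\nu_dY_S\to\nu_d\Z=d\Z$ is surjective. If $\nu_dy$ has sum zero, then so does $y$. Hence the kernel of this map is $\nu_dX_S$.
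\end{proof}

\section{Moore complexes and their Euler characteristics}
This section contains the main computations.

\subsection{The two Moore complexes}
\begin{construction}[Compare {\cite[\S5]{EZ}}]
For a Mackey system $\ul A$, let $M_j(\ul A)$ be the direct sum of the $A_d$ over the squarefree $d\mid m$ with exactly $j$ prime factors. If $d=\ell_1\cdots\ell_j$ with $\ell_1<\dots<\ell_j$, consider the maps
\[
(-1)^{i-1}\res\colon A_d\to A_{d/\ell_i},\qquad(-1)^{i-1}\tr\colon A_{d/\ell_i}\to A_d .
\]
They define two complexes of $R$-modules,
\[
M^\res(\ul A)=[\cdots\to M_1(\ul A)\to M_0(\ul A)],\qquad M^\tr(\ul A)=[M_0(\ul A)\to M_1(\ul A)\to\cdots].
\]
Write $H_j^\res(\ul A)$ and $H_j^\tr(\ul A)$ for their homology at $M_j(\ul A)$.
\end{construction}

Both complexes are exact functors of $\ul A$. They are the cellular Bredon cochain and chain complexes of the Moore spectrum $\mathrm M(\psi_m)$ of \cite{EZ}. Every proper intermediate field lies in some $K_\ell$, so
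\begin{equation}\label{eq:H0}
H_0^\res(\ul E)=U_K,\qquad H_0^\tr(\ul\Cl)=\Clar_K .
\end{equation}

\begin{proposition}\label{prop:sparse}
Let $\ul A$ be a Mackey system, and let $\fm$ be a maximal ideal of $R$ of residue characteristic $p$.
\begin{enumerate}
\item If $\fm$ is not the preimage of a prime of $\cO$, then both Moore complexes are acyclic at $\fm$.
\item If $\fm$ is the preimage of a prime of $\cO$, then their localizations at $\fm$ are
\[
(A_p)_\fm\xrightarrow{\res}(A_1)_\fm\qquad\text{and}\qquad(A_1)_\fm\xrightarrow{\tr}(A_p)_\fm,
\]
where $A_p$ means $0$ if $p\nmid m$.
\item The groups $H_j^\res(\ul A)$ and $H_j^\tr(\ul A)$ are $\cO$-modules, and they vanish for $j\ge2$. The group $H_1^\res(\ul A)$ is finite, and it is zero if the restrictions of $\ul A$ are injective.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\ell\mid m$ with $\ell\ne p$, the element $\nu_\ell/\ell$ is an idempotent of the local ring $R_\fm$. So it is $0$ or $1$. If $p\mid m$, then $\nu_p\in\fm$, because $C_p$ maps trivially to the residue field. By \eqref{eq:O}, $\fm$ therefore comes from $\cO$ exactly when all these idempotents are $0$.

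(1) Here $\nu_\ell=\ell$ in $R_\fm$ for some $\ell\ne p$. For squarefree $d\mid m$ prime to $\ell$, both composites of $\res$ and $\tr$ between $(A_{d\ell})_\fm$ and $(A_d)_\fm$ are multiplication by $\ell$. So these maps are isomorphisms. Separating the terms with $\ell\mid d$ from the others exhibits each complex, up to shift, as the cone of an isomorphism.

(2) If $\ell\mid d$ and $\ell\ne p$, then $\nu_\ell/\ell$ acts on $(A_d)_\fm$ both as $1$ and as $0$. So $(A_d)_\fm=0$, and only the terms $d=1$ and $d=p$ remain.

(3) In the situation of (2), $\nu_\ell$ acts as zero for $\ell\ne p$. If $p\mid m$, then $\nu_p$ acts as $\res\circ\tr$ on $A_1$ and as $p=\tr\circ\res$ on $A_p$. Thus it is null-homotopic on both localized complexes. Together with (1), this shows that every $\nu_\ell$ kills the homology, which is therefore an $\cO$-module by \eqref{eq:O}. The vanishing statements follow from (1) and (2). Finally, $H_1^\res(\ul A)$ is finitely generated, and it is killed by $m$ because $\tr\circ\res=p$.
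\end{proof}

\subsection{Euler lattices}
For a finitely generated $\cO$-module $B$ of rank $\rho$, set
\[
[B]=\Fitt(B_\tors)^{-1}\cdot\operatorname{im}\big(\textstyle\bigwedge^\rho_\cO B\to\bigwedge^\rho_{\cO_\Q}B_\Q\big).
\]
This lattice in the line $\det(B_\Q)$ is the determinant of $B$ in the sense of \cite{KM}. If $B$ is finite, then $[B]=\Fitt(B)^{-1}\subset\cO_\Q$. For an exact sequence $0\to B'\to B\to B''\to0$, the canonical isomorphism $\det(B'_\Q)\otimes\det(B''_\Q)\cong\det(B_\Q)$ carries $[B']\otimes[B'']$ onto $[B]$. We write tensor products and duals of such lattices as products and inverses. Sign conventions play no role, since lattices are stable under $-1$.

\begin{definition}
The \textbf{Euler lattice} of a Mackey system $\ul A$ is
\[
e(\ul A)=[H_0^\res(\ul A)]\cdot[H_1^\res(\ul A)]^{-1}\ \subset\ \det(A_1\otimes_R\cO_\Q).
\]
\end{definition}
Here we use that $H_0^\res(\ul A)_\Q=A_1\otimes_R\cO_\Q$. This holds because, rationally, the image of $\res\colon A_\ell\to A_1$ is $\nu_\ell A_1$.

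\begin{proposition}\label{prop:euler}
Euler lattices have the following properties.
\begin{enumerate}
\item If $0\to\ul A'\to\ul A\to\ul A''\to0$ is exact, then $e(\ul A)=e(\ul A')\cdot e(\ul A'')$.
\item If every $A_d$ is finite, then $e(\ul A)$ depends only on the $R$-modules $A_d$, and
\[
e(\ul A)^{-1}=\frac{\Fitt(H_0^\res(\ul A))}{\Fitt(H_1^\res(\ul A))}=\frac{\Fitt(H_0^\tr(\ul A))}{\Fitt(H_1^\tr(\ul A))}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Proposition \ref{prop:sparse}(3), the long exact homology sequence is an exact sequence of six $\cO$-modules, the first three of which are finite. Apply the multiplicativity of $[-]$.

(2) Let $\fp$ be a prime of $\cO$, with preimage $\fm$ in $R$. The length of a finite $\cO_\fp$-module equals its length over $R_\fm$. Alternating sums of lengths are unchanged on passing to homology. So, by Proposition \ref{prop:sparse}(3), the exponent of $\fp$ in each of the two quotients is
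\[
\sum_{d\mid m}\mu(d)\operatorname{length}_{R_\fm}(A_d)_\fm .\qedhere
\]
\end{proof}

\subsection{Euler lattices of units, places and class groups}
We now evaluate $e$ on the systems of Proposition \ref{prop:sequences}.

\begin{proposition}\label{prop:easy}
We have the following formulas.
\begin{enumerate}
\item $e(\ul E)=[U_K]$, and $e(\ul P^i)=\bigwedge^n_\cO(P^i\otimes_R\cO)$ for $i=0,1$.
\item $e(\nu\Z)=(1-\sigma)^{-1}\cO$.
\item $\prod_{v\in S_\infty}e(\nu Y_v)=2^{-r'}\cO\cdot w_1\wedge\dots\wedge w_r$.
\item $e(\ul\kappa)=\delta_T^{-1}\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
All these systems have injective restrictions, so $H_1^\res$ vanishes. For any finitely generated $R$-module $A$, formula \eqref{eq:O} gives
\begin{equation}\label{eq:normsystem}
H_0^\res(\nu A)=A\Big/\sum_{\ell\mid m}\nu_\ell A=A\otimes_R\cO .
\end{equation}
Together with \eqref{eq:H0}, this proves (1). It also proves (2), since $\Z\otimes_R\cO=\cO/(1-\sigma)$.

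For (3), we have $Y_{v_i}\otimes_R\cO=\cO w_i$. If $v$ is a real place that becomes complex, then $Y_v\cong\Z[G/C_2]$. The generator of $C_2$ maps to $-1\in\cO$, so $Y_v\otimes_R\cO=\cO/2$.

For (4), let $v\in T$. The Frobenius $\Fr_v$ acts as $Nv$ on the multiplicative group of each residue field above $v$. So the factor of $\kappa$ at $v$ is the cokernel of the injective map $1-Nv\cdot\Fr_v^{-1}\colon R\to R$. This presentation stays exact on $C_d$-invariants, as $H^1(C_d,R)=0$. Hence $H_0^\res(\ul\kappa)=\bigoplus_{v\in T}\cO/(1-Nv\cdot\Fr_v^{-1})$.
\end{proof}

The next proposition explains why \eqref{eq:general} has no factors at the ramified primes.

\begin{proposition}\label{prop:ram}
For $v\in S_\ram$, we have $e(\ul I_v)=e(\nu Y_v)$ as fractional ideals.
\end{proposition}
\begin{proof}
Both systems have injective restrictions, so it suffices to compare $H_0^\res$. Let $D=\langle\gamma\rangle\neq1$ be the decomposition group of $v$. By \eqref{eq:normsystem},
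\[
H_0^\res(\nu Y_v)=Y_v\Big/\sum_\ell\nu_\ell Y_v\cong\cO/(1-\gamma),
\]
which is finite. On the other hand, $H_0^\res(\ul I_v)=Y_v/\sum_\ell J_\ell$, where $J_\ell\subseteq Y_v$ is the group of ideals extended from $K_\ell$. We always have $\nu_\ell Y_v\subseteq J_\ell$.

If $\#D$ is not a prime power, then $1-\gamma$ is a unit of $\cO$, and both groups vanish.

Suppose that $\#D$ is a power of $q$. The inertia group is a non-trivial subgroup of $D$, so it contains $C_q$. Thus $K/K_q$ is totally ramified above $v$, and $J_q=qY_v=\nu_qY_v$. For $\ell\ne q$, the primes above $v$ split completely in $K/K_\ell$, so $J_\ell=\nu_\ell Y_v$. Hence the two groups are equal.
\end{proof}

Finally we come to the class group. Here we change from one Moore complex to the other.

\begin{proposition}\label{prop:class}
We have $\Fitt(H_1^\tr(\ul\Cl))=(1-\sigma)^t\cO$, and
\[
e(\ul\Cl)^{-1}=(1-\sigma)^{-t}\cdot\Fitt(\Clar_K).
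\]
\end{proposition}
\begin{proof}
The second formula follows from the first, by Proposition \ref{prop:euler}(2) and \eqref{eq:H0}.

Let $\fp\mid p$ be a prime of $\cO$, with preimage $\fm$. If $p\nmid m$, then $H_1^\tr(\ul\Cl)_\fp=0$ by Proposition \ref{prop:sparse}(2), and $1-\sigma\notin\fp$. If $p\mid m$, then
\[
H_1^\tr(\ul\Cl)_\fp=\coker(N_{K/K_p}\colon\Cl_K\to\Cl_{K_p})_\fm .
\]
By class field theory, this cokernel, before localization, is $\Gal(K/K_p)$ if $K/K_p$ is unramified at all places, and is zero otherwise. For function fields, this uses that $S_\infty$ splits completely. The Artin map is equivariant and $G$ is abelian, so $G$ acts trivially on the cokernel. Its localization therefore vanishes unless $1-\sigma\in\fp$.

If $1-\sigma\in\fp$, then $m$ is a power of $p$ and $\fp=(1-\sigma)$ has residue field $\Z/p$. Every non-trivial subgroup of $G$ then contains $C_p$. So $K/K_p$ is unramified at all places exactly when $K/k$ is. Thus $H_1^\tr(\ul\Cl)_\fp$ has length $t$, as required.
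\end{proof}

\section{Proof of the Main Theorem}
We first treat a general cyclic extension, and then specialize to real fields over $\Q$.

\subsection{Assembling the class number formula}
\begin{proposition}\label{prop:index}
For every cyclic extension $K/k$ of degree $m>1$,
\[
\fI=\delta_T\cdot\frac{2^{r'}}{(1-\sigma)^{1+t}}\cdot\frac{\Fitt(\Clar_K)}{\Fitt((U_K)_\tors)}\cdot\Reg(U_K).
\]
\end{proposition}
\begin{proof}
By Propositions \ref{prop:sequences} and \ref{prop:euler}(2), we have $e(\ul\nabla_\tors)=e(\ul\Cl_{S,T})$. Apply Proposition \ref{prop:euler}(1) to the sequences \eqref{eq:s1}--\eqref{eq:s4}. This gives
\begin{gather*}
\frac{e(\ul P^0)}{e(\ul P^1)}=\frac{e(\ul E_{S,T})}{e(\ul\nabla)}=\frac{e(\ul E_{S,T})}{e(\ul\Cl_{S,T})}\cdot\frac{e(\nu\Z)}{\prod_{v\in S}e(\nu Y_v)},\\
\frac{e(\ul E_{S,T})}{e(\ul\Cl_{S,T})}=\frac{1}{e(\ul\kappa)}\cdot\frac{e(\ul E_S)}{e(\ul\Cl_S)},\qquad
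\frac{e(\ul E_S)}{e(\ul\Cl_S)}=\frac{e(\ul E)}{e(\ul\Cl)}\cdot\prod_{v\in S_\ram}e(\ul I_v).
\end{gather*}
Combine these identities. The factors at $S_\ram$ cancel by Proposition \ref{prop:ram}. Propositions \ref{prop:easy} and \ref{prop:class} evaluate the others, and we find
\begin{equation}\label{eq:final}
\frac{\bigwedge^n_\cO(P^0\otimes_R\cO)}{\bigwedge^n_\cO(P^1\otimes_R\cO)}=\delta_T\cdot\frac{2^{r'}}{(1-\sigma)^{1+t}}\cdot\Fitt(\Clar_K)\cdot\frac{[U_K]}{\cO\cdot w_1\wedge\dots\wedge w_r}.
\end{equation}

It remains to see how the lines containing the two sides are identified. Apply $-\otimes_R\cO_\Q$ to the values at $d=1$. Sequences \eqref{eq:s2}--\eqref{eq:s4} reduce to the identifications \eqref{eq:rational}, together with $E_{S,T}(K)_\Q=(E_S)_\Q$ and $(\coker\partial)_\Q=(X_S)_\Q$. Sequence \eqref{eq:s1} becomes
\[
0\to(U_K)_\Q\to P^0\otimes_R\cO_\Q\xrightarrow{\ \partial\ }P^1\otimes_R\cO_\Q\to\bigoplus_{i=1}^r\cO_\Q w_i\to0 .
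\]
So \eqref{eq:final} holds under the isomorphism of determinant lines given by this last sequence. By the construction of $\Lambda$, that isomorphism matches, up to sign, the trivialization of the left side by $\det\Lambda$ with the trivialization of the right side by $\det\lambda$. The first sends the left side to $\fI$, by \eqref{eq:I}. The second sends the last factor on the right to $\Fitt((U_K)_\tors)^{-1}\cdot\Reg(U_K)$.
\end{proof}

The next argument is the analogue at $s=0$ of the norm computation in \cite{EZ}.

\begin{proposition}\label{prop:norm}
For every cyclic extension $K/k$ of degree $m>1$, we have $\Norm(\fI)=\Norm(\delta_T\cL\cdot\cO)$.
\end{proposition}
\begin{proof}
Fix $d\mid m$. Compute the determinant of $\Lambda$ on $C_d$-invariants, in $\Z$-bases adapted to the kernel of $\partial$ and to the saturation of its image. By Proposition \ref{prop:sequences}, the torsion submodule of $\nabla_d$ has order $\#\Cl_{S,T}(K_d)$ and the torsion-free quotient is $\nu_dX_S$. With \eqref{eq:cnf}, this gives
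\[
[(P^1)^{C_d}:\Lambda((P^0)^{C_d})]=\#\Cl_{S,T}(K_d)\cdot[\nu_dX_S:\lambda_S(E_{S,T}(K_d))]=|\zeta_d^*(0)|.
\]
By Proposition \ref{prop:sparse}(3) and \eqref{eq:normsystem}, $M^\res(\ul P^i)$ is a resolution of the free abelian group $P^i\otimes_R\cO$ by free abelian groups. The map $\Lambda$ induces an isomorphism between the two resolutions after tensoring with $\R$. Indices are multiplicative in exact sequences, so
\[
\Norm(\fI)=[P^1\otimes_R\cO:\Lambda(P^0\otimes_R\cO)]=\prod_{d\mid m}|\zeta_d^*(0)|^{\mu(d)}.
\]
Now apply the M\"obius inversion formula \eqref{eq:mobius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:index}, the right side of \eqref{eq:general} is $\delta_T^{-1}\fI$. Cases (1)--(3) follow from Corollary \ref{cor:known}. The last assertion follows from Proposition \ref{prop:norm}.
\end{proof}

\subsection{The proof for real cyclic fields}
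From now on, $k=\Q$ and $K$ is real. Then $r=1$ and $r'=0$. Also $t=0$, since $\Q$ has no non-trivial unramified extension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $r=1$, we have $\Reg(U_K)=\lambda(U_K)$. Theorem \ref{thm:general}(1) and Lemma \ref{lem:cyc}(2) give
\[
\lambda(\eta_K)\cdot\cO=(1-\sigma)\cL\cdot\cO=\frac{\Fitt(\Clar_K)}{\Fitt((U_K)_\tors)}\cdot\lambda(U_K).
\]
As $\lambda(\eta_K)$ is invertible in $\cO_\R$, the module $\cO\eta_K$ is free of rank one. The kernel of $\lambda$ on $U_K$ is its torsion submodule. So there is an exact sequence of finite $\cO$-modules
\[
0\to(U_K)_\tors\to U_K/\cO\eta_K\to\lambda(U_K)/\cO\lambda(\eta_K)\to0 .
\]
It follows that
\[
\Fitt(U_K/\cO\eta_K)=\Fitt((U_K)_\tors)\cdot\lambda(\eta_K)\cdot\lambda(U_K)^{-1}=\Fitt(\Clar_K).
\]
Finally, let $\fp$ be a prime not dividing $1-\sigma$. By Lemma \ref{lem:cyc}(3), $(E_K/E_K^\circ F_K)_\fp=(U_K/\cO\eta_K)_\fp$. This module has the same length as $(\Clar_K)_\fp$, hence the same order. This proves Conjecture \ref{conj:gras}.
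\end{proof}

\begin{remark}
Taking norms gives $\#\Clar_K=[\overline F_K:\cO\eta_K]\cdot[E_K:E_K^\circ F_K]$. So the correction factor that appears with $F_K$ in prime power degree is the index $[\overline F_K:\cO\eta_K]$. By Lemma \ref{lem:cyc}(3), it is supported at the prime $(1-\sigma)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:JH}]
Work in the Grothendieck group of finite $R$-modules. For $j\mid m$, let $K'$ be the subfield of degree $j$, and let $c(j)$ and $a(j)$ be the classes of $\Cl_{K'}$ and $\Clar_{K'}$. Put $a(1)=c(1)=0$. For $j>1$, apply Propositions \ref{prop:sparse} and \ref{prop:class} to $K'/\Q$. They show that the only homology of its complex $M^\tr(\ul\Cl)$ is $\Clar_{K'}$. Hence $a(j)=\sum_{d\mid j}\mu(d)c(j/d)$, and M\"obius inversion gives $c(m)=\sum_{j\mid m}a(j)$. By Theorem \ref{thm:main}, $a(j)$ is the class of $U_{K'}/\Z[G]\eta_{K'}$ for $j>1$.
\end{proof}

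We end with the statement announced in Remark \ref{rem:cap}. Let $\Cl_K^{\mathrm{alg}}$ be the kernel of $\Phi_m(\sigma)$ on $\Cl_K$.

\begin{corollary}\label{cor:alg}
Let $p\mid m$, and let $\fp\mid p$ be a prime of $\cO$ with preimage $\fm$ in $R$. Then
\[
\#(\Cl_K^{\mathrm{alg}})_\fp=\#(U_K/\cO\eta_K)_\fp\cdot\#\ker(\res\colon\Cl_{K_p}\to\Cl_K)_\fm .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:O} and the proof of Proposition \ref{prop:sparse}, the elements $\Phi_m(\sigma)$ and $\nu_p$ generate the same ideal of $R_\fm$. So $(\Cl_K^{\mathrm{alg}})_\fp$ is the kernel of $\res\circ\tr$ on $(\Cl_K)_\fm$. By Propositions \ref{prop:sparse}(2) and \ref{prop:class}, the map $\tr\colon(\Cl_K)_\fm\to(\Cl_{K_p})_\fm$ is surjective with kernel $(\Clar_K)_\fp$. This gives an exact sequence
\[
0\to(\Clar_K)_\fp\to(\Cl_K^{\mathrm{alg}})_\fp\xrightarrow{\ \tr\ }\ker(\res)_\fm\to0,
\]
and Theorem \ref{thm:main} computes the order of the first term.
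\end{proof}

\end{document}
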